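\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\St}{\mathcal{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\begin{document}
\title{Universal spaces of two-cell complexes at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=S^a\cup_\alpha e^b$ be a simply connected two-cell complex localised at an odd prime $p$. We decide when $X$ has a universal space in the category of homotopy associative, homotopy commutative $H$--spaces. For $p\geq5$ it has one if and only if $b$ is odd or $\alpha$ is stably trivial. For $p=3$ it has one if and only if either $a$ and $b$ are even and $\alpha$ is stably trivial, or $X$ is the $(6m-2)$--skeleton of $\Omega^2S^{2m+1}$. We also construct universal spaces of complexes with one stably spherical even cell and a number of odd cells which is small relative to $p$.
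\end{abstract}
\maketitle

\section{Introduction}

Every connected space $X$ generates a free homotopy associative $H$--space, its James construction $\Omega\Sigma X$ (cf.~\cite{J}). The corresponding notion for multiplications which are also homotopy commutative was introduced by Gray~\cite{GEHP}. Call an $H$--space \emph{abelian} if it is homotopy associative and homotopy commutative.

\begin{definition}
A \emph{universal space} of $X$ is an abelian $H$--space $U$ with a map $i\colon X\lra U$ such that, for every abelian $H$--space $Z$, restriction along $i$ is a bijection from the homotopy classes of $H$--maps $U\lra Z$ to $[X,Z]$.
\end{definition}

A universal space need not exist. The known examples are surveyed in \cite[Section 4]{GU}. For $p\geq5$, Grbi\'c~\cite{Gr1} proved that $S^{2m}\cup_{\Sigma\Theta}e^{2n+1}$ has a universal space, the homotopy fibre of $\Sigma^2\Theta$. Theriault~\cite{Th2} treated complexes with at most $p-3$ cells, all of odd dimension. Apart from spheres, the remaining examples are the $(2mp-2)$--skeleton of $\Omega^2S^{2m+1}$, due to Gray, and its $(2mp-1)$--skeleton~\cite{Gr2}. In the negative direction, Gray \cite[Theorem 2.3]{GU} found an obstruction in homology torsion which rules out the Moore spaces $S^{2n-1}\cup_{p^r}e^{2n}$.

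In this paper we settle the existence problem for all simply connected two-cell complexes at all odd primes.

Throughout, $p$ is odd, and spaces are pointed, simply connected, of $CW$ type and localised at $p$. Homology is taken with $\Fp$ coefficients unless others are shown. Finite complexes carry minimal cell structures, so their cells correspond to a basis of their reduced homology. A \emph{two-cell complex} is thus a space $S^a\cup_\alpha e^b$ with $2\leq a\leq b$, where $\alpha$ has degree divisible by $p$ if $b=a+1$. For $m\geq2$, let $w_m\in\pi_{2mp-3}(S^{2m-1})$ generate the kernel of the double suspension.

Our main results are the following.

\begin{theorem}\label{main5}
Let $p\geq5$. The two-cell complex $S^a\cup_\alpha e^b$ has a universal space if and only if $b$ is odd or $\alpha$ is stably trivial.
\end{theorem}

\begin{theorem}\label{main3}
Let $p=3$. The two-cell complex $S^a\cup_\alpha e^b$ has a universal space if and only if either
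\begin{enumerate}
\item $a$ and $b$ are even and $\alpha$ is stably trivial, or
\item $a=2m-1$, $b=6m-2$ and $\alpha=\pm w_m$.
\end{enumerate}
\end{theorem}

When $b$ is odd, Theorem~\ref{main5} is essentially the union of the results of Grbi\'c and Theriault, and existence in case (2) of Theorem~\ref{main3} is Gray's example. These are reproved along the way. What is new is the answer for an arbitrary even top cell, and the complete list at $p=3$. In particular, at $p=3$ the conclusion of Grbi\'c's theorem fails for every $\Theta$.

The construction is not limited to two cells.

\begin{theorem}\label{oneeven}
Let $X$ be a finite complex with exactly one even cell and $\ell\geq1$ odd cells, $\ell'$ of which have smaller dimension than the even cell. Suppose that $p\geq\ell+\ell'+3$. If the even homology class of $X$ is stably spherical, then $X$ has a universal space. If $\ell'=\ell$, the converse holds.
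\end{theorem}

We do not claim that this bound on $p$ is sharp, and we do not solve the existence problem for general finite complexes. Every universal space constructed below is a retract of $\Omega\Sigma X$. One consequence is that every stably trivial class below gives an analogue of Toda's fibration, which is the case $\alpha=w_m$.

\begin{corollary}\label{fibration}
Let $p\geq5$, $n\geq m\geq 2$, and let $\alpha\in\pi_{2n-1}(S^{2m-1})$ be stably trivial. There is a homotopy fibration $S^{2m-1}\lra U\lra\Omega S^{2n+1}$ whose connecting map $\Omega^2S^{2n+1}\lra S^{2m-1}$ restricts to $\pm\alpha$ on the bottom cell.
\end{corollary}

We follow the plan of \cite{Th1,Gr1} and \cite[Section 3]{GU}, which is to realise the commutator subalgebra of $H_*(\Omega\Sigma X)$ by Whitehead products and to lift the universal Whitehead product through them. The Lie algebra of homotopy groups with coefficients used in \cite{Gr1} is not available in our generality. We replace it by the metabelian quotient of the functor $[-,\Omega\Sigma X]$. Reading the $H$--structure off a quotient group is Gray's idea \cite[Proposition 2.9]{GA}. Testing maps out of a James construction on products is a method of F.~Cohen, and the use of symmetric group idempotents goes back to \cite{CN}. Lemma~\ref{cube} adapts an argument of Selick~\cite{Se}.

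\section{Preliminaries}

Let $X$ be a finite complex, $V=\widetilde H_*(X)$ and $G=\Omega\Sigma X$, and let $\iota\colon X\lra G$ be the suspension map. We identify a map $f\colon A\lra G$ with its adjoint $\Sigma A\lra\Sigma X$. So $f\phi$ is defined for every $\phi\colon\Sigma A'\lra\Sigma A$, and $\phi\mapsto f\phi$ is a homomorphism. The loop map $\Omega\Sigma A\lra G$ extending $f$ is denoted by $\overline f$. We write $[g,h]=ghg^{-1}h^{-1}$, use the same brackets for Samelson products, and put
\[
c_1=\iota,\qquad c_k=[\iota,c_{k-1}]\colon X^{\wedge k}\lra G.
\]
An element of $\Zp[\Sigma_k]$ defines a self-map of $\Sigma X^{\wedge k}$, by adding permutations in some fixed order. Let $\tau_i$ transpose the factors $i$ and $i+1$, and let $\zeta$ permute the last three factors cyclically.

\subsection{A metabelian quotient}

For $w\colon W\lra\Sigma X$, let $\langle w\rangle(A)\subseteq[A,G]$ be the image of $[A,\Omega W]$. This is the subgroup of maps $\Sigma A\lra\Sigma X$ which factor through $w$. For several maps we take $w$ to be their wedge sum. If $f\in\langle w\rangle$, then $\langle f\rangle\subseteq\langle w\rangle$. If $\phi$ has a right homotopy inverse and $f\phi\in\langle w\rangle$, then $f\in\langle w\rangle$.

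The quotient map $A\times B\lra A\wedge B$ and, by James' splitting, the multiplication $\bigvee_nA^n\lra\Omega\Sigma A$ have right homotopy inverses after one suspension. Therefore, in checking that a map lies in $\langle w\rangle$, we may replace smash products in its domain by products, and a factor $\Omega\Sigma A$ by the spaces $A^n$. We call this \emph{testing on words}.

Define
\[
\gamma=[1_G,1_G],\qquad \Gamma=\langle\gamma\rangle,\qquad d=[\overline\gamma,\overline\gamma],\qquad D=\langle d\rangle .
\]
Then $\Gamma(A)$ contains the commutator subgroup of $[A,G]$, and $D(A)\subseteq\Gamma(A)$ contains that of $\Gamma(A)$. On words, the conjugate of $\overline d$ by $1_G$ is a product of commutators of elements of $\Gamma$. Hence $D(A)$ is normal in $[A,G]$. So
\[
M(A)=\Gamma(A)/D(A)
\]
is an abelian group, written additively, on which $[A,G]/\Gamma(A)$ acts by conjugation. Note that $M(A\wedge B)\lra M(A\times B)$ is injective, and that an element of $M(A\vee B)$ is determined by its two restrictions. Put $\ad(f)=[\iota,f]$.

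\begin{lemma}\label{rules}
Let $\phi\colon\Sigma A'\lra\Sigma A$ and $\psi\colon\Sigma B'\lra\Sigma B$ be any maps.
\begin{enumerate}
\item $f\mapsto f\phi$ induces a homomorphism $M(A)\lra M(A')$.
\item $\ad$ induces a homomorphism $M(A)\lra M(X\wedge A)$, and $\ad(f\phi)=\ad(f)(1\wedge\phi)$.
\item $f(\psi\wedge1)(1\wedge\phi)=f(1\wedge\phi)(\psi\wedge1)$ for $f\in M(B\wedge A)$.
\item $\ad^i(f)\in M(X^{\wedge i}\wedge A)$ is invariant under permutations of the $i$ copies of $X$.
\item In $M(X^{\wedge k})$, $c_k(1+\tau_{k-1})=0$ for $k\geq2$, and $c_k(1+\zeta+\zeta^2)=0$ for $k\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\phi$ is a suspension followed by the evaluation $\Sigma\Omega\Sigma A\lra\Sigma A$. So in (1)--(3) we may take $\phi$ and $\psi$ to be evaluations, and test on words. On $A^n$ the evaluation is the sum of the suspended projections, and $f\phi$ becomes $f(a_1)\cdots f(a_n)$. This proves (1).

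In $M(X\times A)$ we have $\ad(f)=(x-1)f(a)$, where the coordinate $x$ acts by conjugation. So $\ad$ is well defined and additive, and both sides of (2) become $\sum_i(x-1)f(a_i)$. Both sides of (3) become $\sum_{i,j}f(b_i,a_j)$. Part (4) holds because the operators $x_i-1$ commute. For (5), apply $\ad$ repeatedly to the identities
\[
[x,y]+[y,x]=0,\qquad (x-1)[y,z]+(y-1)[z,x]+(z-1)[x,y]=0,
\]
which hold in every metabelian group.
\end{proof}

\begin{lemma}\label{project}
Let $f\in M(A)$ and $\delta\colon\Sigma B\lra\Sigma A$ satisfy $f\delta=0$. Suppose that $r\colon R\lra\Sigma A$ and $r'\colon R'\lra\Sigma B$ give a homotopy equivalence $(r,\delta r')\colon R\vee R'\lra\Sigma A$. If $\pi\colon\Sigma A\lra R$ is the resulting projection, then $f=f(r\pi)$ in $M(A)$.
\end{lemma}
\begin{proof}
We have $f\circ(1,\delta)=f\circ(1,*)$ in $M(A\vee B)$. Precompose with $\Sigma A\simeq R\vee R'\lra\Sigma A\vee\Sigma B$.
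\end{proof}

\subsection{A homology decomposition of $\Omega\Sigma X$}

The algebra $H_*(G)$ is the tensor algebra $T(V)$. Let $K$ be the Hopf kernel of its map onto the free graded commutative algebra $\Sym V$. By \cite[Section 4]{MM}, $T(V)$ is a free right $K$--module and $T(V)\otimes_K\Fp=\Sym V$. Put
\[
\Hk_k=\ker(V\otimes\Sym^{k-1}V\lra\Sym^kV),\qquad \Hk=\bigoplus_{k\geq2}\Hk_k .
\]
Then $\Sym V$ acts on $\Hk$ through the second factor. Define $\kappa_k\colon V^{\otimes k}\lra\Hk_k$ by
\[
\kappa_k(v_1\otimes\cdots\otimes v_k)=v_1\cdots v_{k-2}\cdot(1-\tau_1)(v_{k-1}\otimes v_k).
\]
Let $\Lambda^i\subseteq V^{\otimes i}$ be the graded antisymmetric tensors. The next lemma is standard algebra (compare \cite[Section 3]{CMN}).

\begin{lemma}\label{algebra}
\begin{enumerate}
\item $K$ is a tensor algebra with module of indecomposables $\Hk$. For $k\geq2$ the map $c_{k*}$ takes values in $K$, and induces $\pm\kappa_k$ modulo $\bigoplus_{j>k}\Hk_j$.
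\item The action $V\otimes\Hk_k\lra\Hk_{k+1}$ is onto. For $k=2$ its kernel is $\Lambda^3$. For $k\geq3$ its kernel is spanned by the elements $v\otimes v'h-(-1)^{|v||v'|}v'\otimes vh$ with $h\in\Hk_{k-1}$.
\item If $k=2$ or $p\geq5$, then $\ker\kappa_k$ is the sum of the images of
\begin{equation}\label{relations}
1-\tau_i\ \ (i\leq k-3),\qquad 1+\tau_{k-1},\qquad 1+\zeta+\zeta^2\ \ (k\geq3).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $0\to V\otimes T(V)\to T(V)\to\Fp\to0$ is a free resolution over $K$. It gives $\mathrm{Tor}^K_2(\Fp,\Fp)=0$ and $\mathrm{Tor}_1^K(\Fp,\Fp)=\Hk$. The projection of the augmentation ideal of $K$ to $\Hk$ is the restriction of $V\otimes T(V)\lra V\otimes\Sym V$. The coalgebra map $c_{k*}$ becomes trivial in $\Sym V$, so it lands in $K$. Modulo longer tensors it is the iterated Lie bracket, which projects to $\pm\kappa_k$. This proves (1).

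The Koszul resolution $\Lambda^*\otimes\Sym V$ of $\Fp$ presents $\Hk$ as the $\Sym V$--module with generators $\Lambda^2$ and relations $\Lambda^3$. This gives (2). It also gives (3), since for $p\geq5$ antisymmetrisation maps $V^{\otimes3}$ onto $\Lambda^3$.
\end{proof}

\subsection{The double suspension}

By \cite{To}, the double suspension is injective on $\pi_i(S^{2m-1})$ for $i<2mp-3$, and for $i=2mp-3$ its kernel has order at most $p$. Apply this to $m,m+1,\dots$. It follows that a stably trivial class in $\pi_i(S^{2m-1})$ is zero if $i<2mp-3$, and is a multiple of $w_m$ if $i=2mp-3$.

\begin{lemma}\label{triple}
If $p=3$ and $X=S^{2m-1}$, then $c_3\colon S^{6m-2}\lra S^{2m}$ is a multiple of $\Sigma w_m$.
\end{lemma}
\begin{proof}
By Serre's splitting of $\Omega S^{2m}$, $c_3=\Sigma\theta+c_2\circ\theta'$ for some $\theta$ and $\theta'$. Composition with the map of degree $-1$ on $S^{2m}$ negates $c_3$ and $\Sigma\theta$ but fixes $c_2$. So $c_2\circ\theta'=0$. Whitehead products suspend to zero, so $\Sigma^2\theta=0$.
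\end{proof}

\section{Homotopy Associativity and Homotopy Commutativity}

We suppress suspension isomorphisms in homology.

\begin{definition}
A \emph{commutator system} for $X$ consists of maps of finite complexes $r_k\colon R_k\lra\Sigma X^{\wedge k}$ for $k\geq2$ and $s_k\colon N_k\lra\Sigma X^{\wedge k}$ for $k\geq1$ such that
\begin{itemize}
\item[(A)] $R_k$ is a retract of a suspension, and $\kappa_kr_{k*}\colon\widetilde H_*(R_k)\lra\Hk_k$ is an isomorphism;
\item[(B)] $s_{k*}$ followed by $V^{\otimes k}\lra\Sym^kV$ is an isomorphism.
\end{itemize}
The system is \emph{complete} if, for every $k\geq2$,
\begin{itemize}
\item[(C)] $c_k=c_k(r_k\pi_k)$ in $M(X^{\wedge k})$ for some $\pi_k\colon\Sigma X^{\wedge k}\lra R_k$.
\end{itemize}
\end{definition}

Given a commutator system, let $R=\bigvee_kR_k$ and let $\rho\colon R\lra\Sigma X$ be the wedge sum of the maps $c_kr_k$. Then $\langle\rho\rangle\subseteq\Gamma$. Define $U$ by the homotopy fibration sequence
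\[
\Omega R\stackrel{\Omega\rho}{\lra}G\stackrel{\partial}{\lra}U\lra R\stackrel{\rho}{\lra}\Sigma X .
\]

\begin{proposition}\label{decomposition}
The map $\partial$ has a right homotopy inverse $s$, and $s\cdot\Omega\rho\colon U\times\Omega R\lra G$ is a homotopy equivalence. The composite of $s_*$ with $T(V)\lra\Sym V$ is an isomorphism.
\end{proposition}
\begin{proof}
As $R$ is a retract of a suspension, $H_*(\Omega R)$ is a retract of a tensor algebra. So it is a tensor algebra, with indecomposables $\widetilde H_*(R)$. By Lemma~\ref{algebra}(1) and (A), $(\Omega\rho)_*$ lands in $K$, and on indecomposables it is triangular with invertible diagonal. Hence it is an isomorphism onto $K$.

Use James' splitting to regard $s_k$ as a map to $\Sigma G$. The splitting of $\Sigma(G\times G)$ and the multiplication of $G$ then give a map
\[
\Sigma\Omega R\vee\bigvee_{k\geq1}N_k\wedge(\Omega R)_+\lra\Sigma G
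\]
which is $\Sigma\Omega\rho$ on the first summand. Any lift of a basis of $\Sym V$ is a $K$--basis of $T(V)$. So by (B) this map is a homology isomorphism, and $\Sigma\Omega\rho$ has a left homotopy inverse. Since $\Omega R$ is a retract of $\Omega\Sigma\Omega R$, the map $\Omega\rho$ has one too, and the fibration $\Omega R\lra G\lra U$ splits. Finally, $T(V)\cong H_*(U)\otimes K$ as right $K$--modules, which gives the last assertion.
\end{proof}

\begin{proposition}\label{frattini}
If the system is complete, then $\langle\rho\rangle=\Gamma$.
\end{proposition}
\begin{proof}
First we show that $\Gamma=\langle\rho,d\rangle$. Test $\gamma$ on words. In $M$ we have $[gh,k]=g[h,k]+[g,k]$ and $[g,hk]=[g,h]+h[g,k]$. So $[x_1\cdots x_n,y_1\cdots y_m]$ is a sum of terms $(z_1-1)\cdots(z_t-1)[x_i,y_j]$, where $z_1,\dots,z_t$ are coordinates. Each term is $c_{t+2}$ composed with a map $X^{n+m}\lra X^{\wedge(t+2)}$. By (C), $c_{t+2}\in\langle\rho,d\rangle$.

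Next suppose that $\Gamma=\langle\rho,\sigma\rangle$, where $\sigma\colon B\lra G$ and $B$ is $t$--connected. Let $L=\Omega(R\vee\Sigma B)$, let $\omega\colon L\lra G$ be the induced loop map, and let $e$ be the composite $L\lra\Omega R\lra L$. Since $\overline\gamma$ factors through $\omega$, the map $d$ factors through $\omega\circ[1_L,1_L]$. The map
\[
[1_L,1_L]\cdot(e\circ[1_L,1_L])^{-1}\colon L\wedge L\lra L
\]
is null homotopic on $\Omega R\wedge\Omega R$. It therefore extends over the cofibre $B'$ of $\Omega R\wedge\Omega R\lra L\wedge L$, which is $(t+1)$--connected. Composing an extension with $\omega$ gives $\sigma'\colon B'\lra G$ such that $\sigma'\in\Gamma$ and $d\in\langle\rho,\sigma'\rangle$. Hence $\Gamma=\langle\rho,\sigma'\rangle$.

So $\gamma$ factors through $R\vee\Sigma B$ with $B$ as highly connected as we please. The space $\Sigma G\wedge G$ is a wedge of finite complexes, and on each of them $\gamma$ therefore factors through $R$. Thus $\gamma\in\langle\rho\rangle$.
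\end{proof}

\begin{theorem}\label{abelian}
If the system is complete, then $U$ is an abelian $H$--space and $\partial$ is an $H$--map.
\end{theorem}
\begin{proof}
By Propositions~\ref{decomposition} and~\ref{frattini}, $\partial$ identifies $[A,U]$ with $[A,G]/\Gamma(A)$. This is an abelian group, naturally in $A$.
\end{proof}

\section{A Universal Property of $U$}

\begin{theorem}\label{universal}
If $X$ has a complete commutator system, then $\partial\iota\colon X\lra U$ is a universal space of $X$.
\end{theorem}
\begin{proof}
Let $Z$ be abelian and $f\colon X\lra Z$. By James' theorem, $f$ extends to a unique $H$--map $F\colon G\lra Z$. As $Z$ is abelian, $F\gamma$ is null homotopic. By James' theorem again, so is the $H$--map $F\overline\gamma$. Thus the natural homomorphism $[A,G]\lra[A,Z]$ factors through $[A,G]/\Gamma(A)=[A,U]$, and this defines an $H$--map $U\lra Z$ extending $f$. Any two such $H$--maps agree after composition with $\partial$, which has a right homotopy inverse. So they are homotopic.
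\end{proof}

It remains to construct complete systems. We always take $s_1$ to be the identity.

\subsection{Brackets of length less than $p$}

\begin{lemma}\label{short}
Let $2\leq k<p$. There are inclusions of wedge summands $r_k$ and $s_k$ satisfying {\rm(A)} and {\rm(B)}. Moreover, every map $r_k$ which satisfies {\rm(A)} also satisfies {\rm(C)}, with $\kappa_kr_{k*}\pi_{k*}=\kappa_k$.
\end{lemma}
\begin{proof}
An idempotent $e\in\Zp[\Sigma_k]$ splits $\Sigma X^{\wedge k}$ as the wedge of the telescopes of $e$ and $1-e$. Their homologies are the images of $e$ and $1-e$. Let $N_k$ be the summand given by $\frac1{k!}\sum_{\sigma\in\Sigma_k}\sigma$.

Let $J\subseteq\Zp[\Sigma_k]$ be the right ideal generated by the elements \eqref{relations}. Lemma~\ref{algebra}(3) holds over $\mathbb Q$ as well as over $\Fp$. Apply it to the multilinear part of $V^{\otimes k}$ for a vector space $V$ on $k$ even generators. It shows that $\Zp[\Sigma_k]/J$ has dimension $k-1$ after tensoring with either field. So this module is torsion free, and hence projective, as $k!$ is a unit. Thus $J$ is generated by an idempotent $\epsilon$. Its image on $V^{\otimes k}$ is $\ker\kappa_k$, and $c_k\epsilon=0$ in $M$ by Lemma~\ref{rules}.

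The summand given by $1-\epsilon$ satisfies (A). Let $r'$ include the summand given by $\epsilon$. For any $r_k$ satisfying (A), the map $(r_k,\epsilon r')$ is a homology isomorphism, and Lemma~\ref{project} applies.
\end{proof}

This already recovers Theriault's theorem~\cite{Th2}.

\begin{proposition}\label{odd}
If $X$ has $\ell\leq p-3$ cells, all odd, then it has a complete commutator system.
\end{proposition}
\begin{proof}
Both $\Hk_k$ and $\Sym^kV$ vanish for $k\geq\ell+2$. For these $k$ take $R_k=N_k=*$, and for smaller $k$ use Lemma~\ref{short}. As $\ell+2<p$, the same lemma gives $c_{\ell+2}=0$ in $M$. Applying $\ad$ gives $c_k=0$ for all larger $k$.
\end{proof}

\subsection{Complexes with one even cell}

Let $X$, $\ell$ and $\ell'$ be as in Theorem~\ref{oneeven}, with no bound on $p$ for now. Assume that the even class $x\in V$, of degree $2t$, is stably spherical. Put $j=\ell'+1$. Although $x$ need not be spherical, its $j$th power is.

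\begin{lemma}\label{power}
If $j<p$, there is a map $z\colon\Sigma S^{2tj}\lra\Sigma X^{\wedge j}$ with Hurewicz image $x^{\otimes j}$.
\end{lemma}
\begin{proof}
Let $X'$ be the $2t$--skeleton of $X$ and $q\colon X'\lra S^{2t}$ the pinch map. If $j=1$, then $X'=S^{2t}$, so assume $j>1$. Let $N_j'$ and $N'_{j-1}$ be the symmetric summands for $X'$ from Lemma~\ref{short}, and consider
\[
N_j'\lra\Sigma X'^{\wedge j}\stackrel{q\wedge1}{\lra}S^{2t}\wedge\Sigma X'^{\wedge(j-1)}\lra S^{2t}\wedge N'_{j-1}.
\]
A basis of $\widetilde H_*(N_j')$ consists of the monomials $x^iu_I$, where $u_I$ is a product of distinct odd classes and $i=j-|I|$. Here $1\leq i<p$. The composite sends $x^iu_I$ to $\frac ijx^{i-1}u_I$, so it is a homotopy equivalence.

By the Freudenthal theorem, the top class of $S^{2t}\wedge X'$ is spherical. Using this $j-1$ times, so is that of $S^{2t}\wedge X'^{\wedge(j-1)}$. Hence so are the top classes of $S^{2t}\wedge N'_{j-1}$ and $N_j'$.
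\end{proof}

\begin{proposition}\label{periodic}
If $\ell+j\leq p$, there are maps $s_k$ satisfying {\rm(B)} for all $k$. If $\ell+j<p$, there is a commutator system. If $\ell+j+1<p$, it is complete.
\end{proposition}
\begin{proof}
Multiplication by $x$ is injective on $\Sym V$ and on $\Hk$. We have $\dim\Sym^kV=2^\ell$ for $k\geq\ell$, and so $\dim\Hk_k=\ell2^\ell$ for $k\geq\ell+1$. In these ranges multiplication by $x$ is therefore an isomorphism. Define
\begin{align*}
N_k&=S^{2tj}\wedge N_{k-j},& s_k&=(z\wedge1)(1\wedge s_{k-j})&&\text{for }k\geq\ell+j,\\
R_k&=S^{2tj}\wedge R_{k-j},& r_k&=(z\wedge1)(1\wedge r_{k-j})&&\text{for }k\geq\ell+j+1,
\end{align*}
and use Lemma~\ref{short} for smaller $k$. This proves the first two assertions.

For $f\in M(A)$, put $\Theta(f)=\ad^j(f)(z\wedge1)\in M(S^{2tj}\wedge A)$. By Lemma~\ref{rules}(2) and (3), $\Theta(f\phi)=\Theta(f)(1\wedge\phi)$. By Lemma~\ref{rules}(2) and (4), $\ad(\Theta f)$ and $\Theta(\ad f)$ agree up to interchanging the factors $X$ and $S^{2tj}$.

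Let $n=\ell+j+1<p$. Lemma~\ref{short} gives (C) for $k\leq n$. In particular $c_n=\Theta(c_{n-j})\psi_n$ for some map $\psi_n$. Applying $\ad$ repeatedly, we obtain $c_k=\Theta(c_{k-j})\psi_k$ for every $k\geq n$. If (C) holds for $k-j$, then
\[
c_k=\Theta(c_{k-j})(1\wedge r_{k-j}\pi_{k-j})\psi_k=c_k\,r_k\,(1\wedge\pi_{k-j})\psi_k .
\]
So (C) holds for all $k$ by induction.
\end{proof}

\subsection{The remaining two-cell complexes}

For a two-cell complex we denote the bottom and top homology classes by $u$ and $v$.

\begin{proposition}\label{wedges}
Let $X=S^a\cup_\alpha e^b$, and suppose that either
\begin{enumerate}
\item $a$ and $b$ are even and $\alpha$ is stably trivial, or
\item $p=3$, $a=2m-1$ and $\alpha=\pm w_m$.
\end{enumerate}
Then $X$ has a complete commutator system.
\end{proposition}
\begin{proof}
Call a finite wedge of spheres \emph{good} if $\Sigma^t\alpha\simeq*$ for each of its spheres $S^t$. If $B$ is good, then so is $X\wedge B$. In case (1), $S^t$ is good for $t\geq b$ by the Freudenthal theorem. In case (2) it is good for $t\geq2$.

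\emph{The maps $r_k$.} We construct good wedges $R_k$ satisfying (A) and (C), with $\kappa_kr_{k*}\pi_{k*}=\kappa_k$. Take $r_2$ from Lemma~\ref{short}. In case (1), $R_2\simeq S^{a+b+1}$. In case (2), $\pi_2$ restricts to a homotopy equivalence $S^{a+1}\wedge X\lra R_2$. So $R_2$ is good.

Suppose that $R_2,\dots,R_k$ have been constructed, and put $f=\ad(c_kr_k)$. Then $c_{k+1}=f(1\wedge\pi_k)$ in $M$. We claim that there are a wedge of spheres $B$ and a map $\delta\colon B\lra X\wedge R_k$ such that $f\delta=0$ and the image of $\delta_*$ is the kernel of $V\otimes\Hk_k\lra\Hk_{k+1}$.

For $k\geq3$ take $B=X\wedge X\wedge R_{k-1}$ and
\[
\delta=(1\wedge\pi_k)(1-\tau_1)(1\wedge1\wedge r_{k-1}).
\]
The claim follows from Lemmas~\ref{rules}(4) and~\ref{algebra}(2).

For $k=2$ the kernel is $\Lambda^3$, which is zero in case (1). In case (2) it has the basis
\[
u\otimes u\otimes u,\qquad u\otimes u\otimes v-u\otimes v\otimes u+v\otimes u\otimes u.
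\]
Take $B=S^{2a+1}\wedge X\simeq S^{3a+1}\vee S^{2a+b+1}$, included in $\Sigma X^{\wedge3}$. Let $\delta$ be $1\wedge\pi_2$ on the first sphere and $(1\wedge\pi_2)(1+\zeta+\zeta^2)$ on the second. The Hurewicz images are twice the two basis elements. The class $f\delta$ vanishes on the first sphere by Lemma~\ref{triple}, because $\Sigma w_m$ is null homotopic in $\Sigma X$. It vanishes on the second by Lemma~\ref{rules}(5). This proves the claim.

Now choose a sub-wedge $R_{k+1}$ of $X\wedge R_k$ whose homology maps isomorphically onto $\Hk_{k+1}$. Choose also a sub-wedge of $B$ whose homology maps isomorphically onto the kernel. Lemma~\ref{project} gives a projection $\pi\colon X\wedge R_k\lra R_{k+1}$ through which $f$ factors. Let $r_{k+1}$ be the restriction of $1\wedge r_k$, and let $\pi_{k+1}=\pi(1\wedge\pi_k)$. This completes the induction.

\emph{The maps $s_k$.} In case (2) these are given by Proposition~\ref{periodic}, as $\ell+j=3$. In case (1), let $I=\ker(V^{\otimes k}\lra\Sym^kV)$. It is spanned by the homology images of the good wedges $X^{\wedge i}\wedge R_2\wedge X^{\wedge(k-2-i)}$. So there is a wedge of spheres $W\lra\Sigma X^{\wedge k}$ whose homology maps isomorphically onto $I$.

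Every linear functional on $I$ is a combination of the duals of monomials containing $v$. Each such dual is pulled back along a pinch map to a space $\Sigma X^{\wedge i}\wedge S^b\wedge X^{\wedge(k-1-i)}$, which is a good wedge. It is therefore induced by a map from $\Sigma X^{\wedge k}$ to a sphere. Adding such maps gives $\Sigma X^{\wedge k}\lra W$, left inverse in homology to the map above. Hence $\Sigma X^{\wedge k}\simeq W\vee N_k$, where $N_k$ is the cofibre of $W\lra\Sigma X^{\wedge k}$. The inclusion of $N_k$ satisfies (B).
\end{proof}

\section{Obstructions to the Existence of $U$}

In this section $i\colon X\lra U$ denotes an arbitrary universal space of a finite complex $X$. We do not assume that $U$ is a retract of $\Omega\Sigma X$.

\subsection{Stable obstructions}

We use the same symbol for a space and its suspension spectrum. The spectrum $U$ is the augmentation ideal of the ring spectrum $U_+$. So it has a homotopy associative, homotopy commutative product without unit. Let $\mu_k\colon X^{\wedge k}\lra U$ be the $k$--fold product of $i$. Part (2) of the next lemma is \cite[Proposition 1.2]{GU}.

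\begin{lemma}\label{stable}
\begin{enumerate}
\item Let $E$ be a $1$--connected $p$--local spectrum with a homotopy associative, homotopy commutative product, without unit. Every stable map $X\lra E$ extends to a unique multiplicative map $U\lra E$.
\item $H_*(U)\cong\Sym V$ as algebras.
\item For every $N\geq1$, the product map $\bigvee_{k=1}^NX^{\wedge k}\vee U^{\wedge(N+1)}\lra U$ has a stable right inverse. In particular, $U$ has finite type.
\end{enumerate}
\end{lemma}
\begin{proof}
The operation $(f,g)\mapsto f+g+fg$ makes $\Omega^\infty E$ an abelian $H$--space. The $H$--maps $U\lra\Omega^\infty E$ correspond to the multiplicative maps $U\lra E$, which proves (1). Taking for $E$ the Eilenberg--Mac Lane spectra of graded commutative $\Fp$--algebras shows that $H_*(U)$ has the universal property of $\Sym V$.

For (3), let $E$ be the cofibre of $X\vee(U\wedge U)\lra U$, with the zero product. The map $U\lra E$ is multiplicative and vanishes on $X$, so it is null. This is the case $N=1$. Smashing $n$ copies of the right inverse shows that the product $U^{\wedge n}\lra U$ factors through $X^{\wedge n}\vee U^{\wedge(n+1)}$. The general case follows by induction.
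\end{proof}

\begin{proposition}\label{top}
Suppose that $X$ has a universal space and a single cell of top dimension $b$, with $b$ even. Then the top class $v$ is stably spherical.
\end{proposition}
\begin{proof}
Take $N\geq pb$ in Lemma~\ref{stable}(3), and let $\sigma\colon U\lra X^{\wedge p}$ be the corresponding component of a right inverse. Since $v^{\otimes p}$ spans the top degree of $V^{\otimes p}$, Lemma~\ref{stable}(2) gives $\sigma_*(v^p)=v^{\otimes p}$. Pinching all factors but the first defines
\[
\phi\colon X^{\wedge p}\stackrel{\mu_p}{\lra}U\stackrel{\sigma}{\lra}X^{\wedge p}\lra\Sigma^{(p-1)b}X .
\]
This stable map is invariant under $\Sigma_p$, and $\phi_*(v^{\otimes p})=v$.

Let $d^r$ be a differential in the Bockstein spectral sequence, and suppose that $v$ survives to the $r$th page. The Leibniz rule and the invariance of $\phi$ give
\begin{equation}\label{leibniz}
\phi_*d^r(v^{\otimes p})=p\,\phi_*(d^rv\otimes v^{\otimes(p-1)}).
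\end{equation}
So $d^rv=0$, and $v$ lifts to a generator of $H_b(X;\Zp)\cong\Zp$.

Now use this generator in the Atiyah--Hirzebruch spectral sequence for stable homotopy. Here $\phi_*(v^{\otimes p})=\varepsilon v$ for a unit $\varepsilon$. If $v$ survives to the $r$th page, then \eqref{leibniz} again holds. It reads $(\varepsilon-p\Psi)d^rv=0$, where $\Psi(y)=\phi_*(y\otimes v^{\otimes(p-1)})$ is an endomorphism of the finite $p$--group containing $d^rv$. As $\varepsilon-p\Psi$ is invertible, $d^rv=0$. So $v$ is a permanent cycle.
\end{proof}

\begin{proposition}\label{oddodd}
Let $p=3$ and $X=S^a\cup_\alpha e^b$ with $a$ and $b$ odd. If $X$ has a universal space, then $\alpha$ is stably trivial.
\end{proposition}
\begin{proof}
We may assume that $a<b$. Work stably. Let $Q$ be the summand of $X\wedge X$ given by $\frac12(1+\tau_1)$, with projection $\pi$ and inclusion $j$. Let $\phi\colon X^{\wedge3}\lra C$ be the cofibre of
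\[
(1-\tau_1,1-\tau_2)\colon X^{\wedge3}\vee X^{\wedge3}\lra X^{\wedge3}.
\]
Give $E=X\vee Q\vee C$ the product which is $\pi$ on $X\wedge X$, $\phi(1\wedge j)$ on $X\wedge Q$, $\phi(j\wedge1)$ on $Q\wedge X$, and zero elsewhere. It is associative and commutative because $\phi$ is symmetric. Let $F\colon U\lra E$ be the multiplicative extension of the inclusion of $X$.

Since $\Sym^kV=0$ for $k\geq3$, the map $(i,\mu_2j)\colon X\vee Q\lra U$ is an equivalence. The $C$--component of $F$ vanishes on both summands, so it is null. But the $C$--component of $F\mu_3$ is $\phi$. Hence $\phi$ is null, and
\begin{equation}\label{splitepi}
1=(1-\tau_1)f+(1-\tau_2)g
\end{equation}
for some self-maps $f$ and $g$ of $X^{\wedge3}$.

The group $H_{2a+b}(X^{\wedge3})$ has a basis $e_1,e_2,e_3$, where $e_i$ has $v$ in position $i$ and $u$ elsewhere. A permutation $\sigma$ sends $e_i$ to $\mathrm{sgn}(\sigma)e_{\sigma i}$, and acts on the bottom cell by its sign. So the three cells are attached by the same class $\pm\alpha$.

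Suppose that $\alpha$ is stably essential. Then the stably spherical classes in this degree form the subspace $\Pi=\{\sum t_ie_i:t_1+t_2+t_3=0\}$, which is preserved by $f_*$ and $g_*$. Since $p=3$, the non-zero functional $t_1-t_2$ on $\Pi$ is invariant under $\tau_1$ and $\tau_2$. This contradicts \eqref{splitepi}.
\end{proof}

\subsection{An unstable obstruction at the prime $3$}

Let $p=3$. We use the following theorem of Liulevicius~\cite{L} and Shimada and Yamanoshita~\cite{SY}.

\begin{theorem}\label{hopf}
Let $r\geq1$, and let $y$ be a cohomology class annihilated by $\beta,\St^1,\St^p,\dots,\St^{p^{r-1}}$. Then $\St^{p^r}y=\sum a_i\Psi_i(y)$, where the $a_i$ are Steenrod operations and the $\Psi_i$ are secondary operations, all of positive degree. The equation holds modulo an indeterminacy consisting of values of decomposable Steenrod operations.
\end{theorem}

For a space $Y$, let $J_2(Y)$ be the second stage of the James construction. Let $\Phi(Y)\simeq\Sigma\Omega Y\wedge\Omega Y$ be the homotopy fibre of $Y\vee Y\lra Y\times Y$, and $F(Y)$ that of $Y\lra J_2(Y)$. The map of pairs $(Y\times Y,Y\vee Y)\lra(J_2(Y),Y)$ induces a natural map $\lambda\colon\Phi(Y)\lra F(Y)$. The composite $\Phi(Y)\lra F(Y)\lra Y$ is the universal Whitehead product. So for $k\geq2$ the map $c_k$ lifts, naturally in $X$, to
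\[
\widehat c_k=\Sigma(\iota\wedge c_{k-1})\colon\Sigma X^{\wedge k}\lra\Phi(\Sigma X).
\]
For $X=S^{2n-1}$ with homology generator $v$, the Hurewicz image of $\widehat c_3$ is $2v\otimes v^2\in H_{6n-2}(\Phi(S^{2n}))$.

\begin{lemma}\label{cube}
Let $X$ be any finite complex of dimension $2n-1$, let $q\colon X\lra S^{2n-1}$ be a map, and let $A$ be a $(2n+2)$--connected finite complex. Suppose that $g\colon A\lra\Phi(\Sigma X)$ becomes null homotopic in $\Sigma X$, and that $v\otimes v^2$ is in the homology image of $\Phi(\Sigma q)g$. Then:
\begin{enumerate}
\item There is a map $f\colon\Sigma A\lra J_2(\Sigma X)$ whose cofibre $C$ satisfies $y^3\neq0$. Here $y\in H^{2n}(C)\cong H^{2n}(J_2(\Sigma X))$ is the pullback of a generator $y_0\in H^{2n}(J_2(S^{2n}))$.
\item Some Steenrod operation of positive degree is non-zero on $\widetilde H^*(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
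We first check that $\lambda_*(v\otimes v^2)\neq0$. If $B$ is obtained from $B_0$ by attaching a $4n$--cell, then the fibre of $B_0\lra B$ has reduced homology $H_{*-4n+1}(\Omega B)$, naturally in the pair. So in degree $6n-2$ the map $\lambda_*$ for $S^{2n}$ is the non-zero map
\[
H_{2n-1}(\Omega S^{2n}\times\Omega S^{2n})\lra H_{2n-1}(\Omega J_2(S^{2n})).
\]
In the original description its source has the basis $v\otimes v^2$, $v^2\otimes v$. These two classes are exchanged, up to sign, by the switch map of $S^{2n}\times S^{2n}$, which covers an involution of $(J_2(S^{2n}),S^{2n})$. So neither is sent to zero.

By hypothesis $\lambda g$ lifts to a map $\widetilde f\colon A\lra\Omega J_2(\Sigma X)$. By the previous paragraph, its composite with $\Omega J_2(\Sigma q)$ is non-zero in $H_{6n-2}$. Let $f$ be the adjoint of $\widetilde f$.

We have $H^*(J_2(S^{2n}))=\mathbb F_3[y_0]/(y_0^3)$. By the Eilenberg--Moore spectral sequence, $H^{6n-2}(\Omega J_2(S^{2n}))$ is spanned by a class $h_0$ represented by $[y_0|y_0^2]$. Suppose that $y^3=0$. Then $[y|y^2]$ is a cycle in the bar construction on $H^*(C)$. It lies in filtration $-2$, so it survives to a class $h\in H^{6n-2}(\Omega C)$. The pullbacks of $h$ and $h_0$ to $\Omega J_2(\Sigma X)$ differ by an element of filtration $-1$. Such an element is the suspension of a class in $H^{6n-1}(J_2(\Sigma X))$, and this group is zero. So $h$ pulls back non-trivially to $A$. But $A\lra\Omega C$ is null homotopic. This proves (1).

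Let $e\colon\Sigma J_2(\Sigma X)\lra\Sigma^2X$ be the natural retraction, and let $C'$ be the cofibre of
\[
\Sigma^2q\circ e\circ\Sigma f\colon\Sigma^2A\lra S^{2n+1}.
\]
The induced map $\Sigma C\lra C'$ pulls the bottom class $y'$ back to the suspension of $y$. Since $\St^ny=y^3\neq0$, we have $\St^ny'\neq0$. The connectivity of $A$ gives $\beta y'=\St^1y'=0$. So the least $r$ with $\St^{3^r}y'\neq0$ exists and is positive.

If (2) fails, then all operations of positive degree vanish on the classes of $C'$ above degree $2n+1$. In particular all decomposable operations vanish on $H^*(C')$. Theorem~\ref{hopf} then gives $\St^{3^r}y'=0$, a contradiction.
\end{proof}

\begin{proposition}\label{aodd}
Let $p=3$ and $a=2m-1$. If $X=S^a\cup_\alpha e^b$ has a universal space, then $b=6m-2$ and $\alpha=\pm w_m$.
\end{proposition}
\begin{proof}
The triple product $c_3$ on the sphere $S^a$ is essential. Otherwise Lemma~\ref{cube}(2), with $q=1$ and $g=\widehat c_3$, would give a non-trivial operation on $A=S^{6m-2}$. By Lemma~\ref{triple}, $c_3=\pm\Sigma w_m$, and so $w_m\neq0$. The $H$--map $\Omega\Sigma S^a\lra U$ kills $c_3$. Hence $w_m$ is in the kernel of $\pi_{3a}(S^a)\lra\pi_{3a}(U)$.

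By Propositions~\ref{top} and~\ref{oddodd}, $\alpha$ is stably trivial. If it is not $\pm w_m$, then either $\alpha=0$ or $b-1>3a$. We use Lemma~\ref{stable}(2) and (3) in both cases. If $\alpha=0$, then multiplication gives a homotopy equivalence from $S^a\times S^b$ or $S^a\times\Omega S^{b+1}$ to $U$, according as $b$ is odd or even. If $b-1>3a$, then $S^a\lra U$ is $(3a+1)$--connected. Either way $\pi_{3a}(S^a)\lra\pi_{3a}(U)$ is injective, a contradiction.
\end{proof}

\begin{proposition}\label{evenodd}
Let $p=3$. If $a$ is even and $b=2n-1$, then $X=S^a\cup_\alpha e^b$ has no universal space.
\end{proposition}
\begin{proof}
Here $\ell=j=1$, so Proposition~\ref{periodic} gives a commutator system, in which $z$ is the inclusion of the bottom cell. Let $U'$ be the fibre of its map $\rho$, and let $s\colon U'\lra G$ be as in Proposition~\ref{decomposition}.

Suppose that $X$ has a universal space $U$, and let $h\colon G\lra U$ be the $H$--map extending $i$. Then $h$ kills $\Gamma$. By Proposition~\ref{decomposition} and Lemma~\ref{stable}, $hs$ is a homotopy equivalence. Write $c_3=(s\phi')\cdot(\rho\phi)$, with $\phi'\colon X^{\wedge3}\lra U'$ and $\phi\colon\Sigma X^{\wedge3}\lra R$. Applying $h$ shows that $\phi'$ is null homotopic. So $c_3=\rho\phi$.

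Let $\widehat\rho\colon R\lra\Phi(\Sigma X)$ be the wedge sum of the maps $\widehat c_kr_k$. Put $A=X\wedge R_2$, which is a $(2a+b)$--connected retract of $\Sigma X^{\wedge3}$ carrying the class $v^{\otimes3}$. Let $g$ be the restriction of $\widehat c_3-\widehat\rho\phi$ to $A$. It becomes null homotopic in $\Sigma X$.

Let $q\colon X\lra S^b$ be the pinch map. It kills the bottom cell, so by naturality $\Phi(\Sigma q)\widehat\rho$ is null homotopic on $R_k$ for $k\geq3$. On $R_2$ it factors through $S^{2b+1}$. Hence it is zero in $H_{6n-2}$, and $\Phi(\Sigma q)g$ sends $v^{\otimes3}$ to $2v\otimes v^2$. So Lemma~\ref{cube} applies.

By Lemma~\ref{cube}(2) and the Cartan formula, the two cells of $X$ are linked by a Steenrod operation. This operation may be taken to be indecomposable, and its degree is odd. So it is the Bockstein, and $a=2n-2$.

The cofibre $C$ of Lemma~\ref{cube}(1) is now obtained from $J_2(\Sigma X)$ by attaching cells of dimension at least $6n-2$. Let $\xi\in H^{2n-1}(C)$ be the class determined by the bottom class of $\Sigma X$ and the retraction $e$. Then $\beta\xi=\pm y$. Also $\St^{n-1}\xi=0$, because this holds in $\Sigma X$ and $H^{6n-5}(C)$ injects into $H^{6n-5}(J_2(\Sigma X))$. Finally $\St^n\xi=0$ by instability. The Adem relation
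\[
\St^1\beta\St^{n-1}=(n-1)\beta\St^n+\St^n\beta
\]
gives $y^3=\St^ny=0$, contradicting Lemma~\ref{cube}(1).
\end{proof}

\subsection{Proofs of the main results}

Theorem~\ref{oneeven} follows from Theorem~\ref{universal} and Propositions~\ref{periodic} and~\ref{top}.

For Theorem~\ref{main5}, existence follows from Theorem~\ref{universal}. The complete system is supplied by Proposition~\ref{odd} if both cells are odd, by Proposition~\ref{periodic} if exactly one is, and by Proposition~\ref{wedges} if neither is. Necessity is Proposition~\ref{top}, since $\alpha$ is automatically trivial when $a=b$.

For Theorem~\ref{main3}, existence follows from Theorem~\ref{universal} and Proposition~\ref{wedges}. Necessity is given by Propositions~\ref{top}, \ref{aodd} and~\ref{evenodd}.

\begin{proof}[Proof of Corollary~\ref{fibration}]
Let $U$ be the universal space of $X=S^{2m-1}\cup_\alpha e^{2n}$. The pinch map followed by $S^{2n}\lra\Omega S^{2n+1}$ extends to an $H$--map $U\lra\Omega S^{2n+1}$. In homology this is the projection $\Lambda(u)\otimes\Fp[v]\lra\Fp[v]$. So $H^*(U)$ is free over $H^*(\Omega S^{2n+1})$, and the Eilenberg--Moore spectral sequence shows that the bottom cell of $X$ maps to the fibre by a homotopy equivalence. The top cell of $X$ projects onto the bottom cell of the base, so the connecting map restricts to $\pm\alpha$.
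\end{proof}

\end{document}
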